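# Optimal percolation at every threshold, up to a constant factor

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider *nonbacktracking deletion*: removing the fewest vertices from a graph so that the spectral radius of its nonbacktracking matrix drops to a given threshold $\tau$. This is the spectral form of optimal percolation and targeted immunization, studied by Morone & Makse [MM15] and by Torres, Chan, Tong & Eliassi-Rad [TCTE20]. For $\tau\le 1$ it is feedback vertex set or pseudoforest deletion, and has a 2-approximation. For $\tau>1$ we know of no algorithm with a proven approximation guarantee. We ask: *is there a constant-factor approximation at every threshold?*

We show that there is. Our algorithm is deterministic, meets the threshold exactly, and allows each edge its own transmission probability. Its approximation ratio is an absolute constant.

The proof has three parts.

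1. We bound the effect of deleting a vertex on the Bethe Hessian, with no dependence on the degree of the vertex.
2. A reweighted semidefinite program finds a diagonal matrix whose addition makes the Bethe Hessian positive semidefinite. Either this matrix is cheap, or we obtain vertex weights with a constant fraction of their mass on an optimal solution.
3. A rounding algorithm turns a cheap diagonal matrix into a small deletion set, using fractional orientations of the edges.

## 1 Introduction

Let $\rho(G)$ denote the spectral radius of the nonbacktracking matrix of a graph $G$. The quantity $1/\rho(G)$ is the message-passing prediction for the percolation threshold of $G$, and hence for the onset of an epidemic [KNZ14, HP14]. Raising this threshold by immunizing few vertices is the following optimization problem.

**Definition 1.1 (Nonbacktracking deletion).** The input is a loopless multigraph $G=(V,E)$ with rational weights $p_e\in(0,1]$. Its *nonbacktracking matrix* $B$ is indexed by directed edges. The entry $B_{ef}$ equals $p_f$ if $f$ starts where $e$ ends and is not the reversal of $e$, and equals $0$ otherwise.

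We call $G$ *subcritical* if $B$ has spectral radius at most $1$. A set $Q\subseteq V$ is *feasible* if $G-Q$ is subcritical. The goal is to find a feasible set of minimum size, and this size is denoted by $\mathrm{OPT}$.

Taking $p_e=1/\tau$ on every edge gives the requirement $\rho(G-Q)\le\tau$.

**Small thresholds.** An unweighted graph has $\rho<1$ exactly when it is a forest, and $\rho\le1$ exactly when each component has at most one cycle. The corresponding deletion problems are feedback vertex set and pseudoforest deletion, and both have 2-approximations [BBF99, LFFW20]. The threshold $\tau=1$, where every edge transmits, is the one in the original formulation of Morone & Makse [MM15].

**Larger thresholds.** When transmission is uncertain, the relevant threshold exceeds $1$. The available methods repeatedly remove the vertex with the highest score, such as collective influence [MM15] or $X$-centrality [TCTE20]. These methods are supported by experiments and perturbative calculations.

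One might expect the problem to become harder in this regime. Pseudoforests are also the graphs whose subgraphs all have at most one edge per vertex. Chandrasekaran, Chekuri & Kulkarni [CCK25] showed that allowing two edges per vertex makes the deletion problem hard to approximate within a logarithmic factor. We show that no such transition occurs for the nonbacktracking spectral radius.

**Theorem 1.2 (Main theorem).** *There is a deterministic polynomial-time algorithm for nonbacktracking deletion that outputs a feasible set of size at most $10^5\cdot\mathrm{OPT}$.*

This also gives a guarantee for the budgeted immunization problem of [TCTE20].

**Corollary 1.3.** *Given an unweighted graph $G$ and an integer $k$, one can find in polynomial time a set $X$ of at most $10^5k$ vertices with $\rho(G-X)\le\min_{|Q|\le k}\rho(G-Q)$.*

**Remark 1.4 (Optimality and scope).** For fixed $\tau\geq 1$, the property $\rho\le\tau$ is hereditary and nontrivial. By a theorem of Lund & Yannakakis [LY93], its vertex deletion problem has no polynomial-time approximation scheme unless $\mathrm P=\mathrm{NP}$. Theorem 1.2 is therefore optimal up to the value of the constant, which we have not optimized. Our results concern unit vertex costs and the spectral criterion. They make no claim about the expected size of an outbreak.

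### 1.1 Related work

**Other immunization objectives.** For the spectral radius of the *adjacency* matrix, Saha, Adiga, Prakash & Vullikanti [SAPV15] gave an $O(\log n)$-approximation that exceeds the threshold by a factor $1+\varepsilon$, for any fixed $\varepsilon>0$. In that problem, deleting a vertex amounts to deleting a row and column of a symmetric matrix. Section 2 shows why our problem does not have this form. For the objective of breaking a graph into small components, see [BDSZ16].

**The Bethe Hessian.** Its relation to the nonbacktracking matrix is the Ihara–Bass formula [Bas92], whose weighted version appears in Watanabe & Fukumizu [WF09]. The continuity argument in Lemma 3.3(i) is standard; see [FM17].

**Techniques.** Our outer loop is a trimming procedure like that of Mohanty, Raghavendra & Wu [MRW24]. They delete rows according to a spectral certificate that is either small or has a constant fraction of its mass on the corrupted rows. We use a different certificate, and replace sampling by the local ratio method [BE85].

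Our inner loop is a version of the log-det heuristic of Fazel, Hindi & Boyd [FHB03]. The first rounding step is a barrier argument in the style of Batson, Spielman & Srivastava [BSS12]. The second extends the fractional orientations used for pseudoforests (see [CCFKW23]) to weighted edges.

### 1.2 Organization

Section 2 outlines the proof, and Section 3 collects the tools. Section 4 states the algorithm and derives the main theorem from three lemmas. Section 5 proves our main estimate on the Bethe Hessian. Section 6 analyzes the semidefinite program, and Section 7 the rounding.

## 2 Technical overview

The Bethe Hessian $H$ is a symmetric $V\times V$ matrix that is positive semidefinite when $G$ is subcritical. It is tempting to look for a few rows and columns whose removal makes $H$ positive semidefinite. However, every edge adds a positive term to the diagonal of $H$ at both endpoints. Removing row $v$ leaves these terms at the neighbors of $v$, whereas deleting the vertex $v$ removes them.

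The difference can be a factor of $\Omega(n)$. Take $N$ disjoint copies of $K_4$ and a hub adjacent to one vertex in each, with all weights slightly above $1/2$. No copy is subcritical, so $\mathrm{OPT}\ge N$. Yet removing only the row and column of the hub leaves a positive definite matrix.

### 2.1 Diagonal repairs

We instead look for a nonnegative diagonal matrix $D$ with $H+D\succeq0$. Its cost is roughly
$$\operatorname{Tr}D+\operatorname{Tr}\big(D(H+2D)^{-1}\big).$$
The second term detects subgraphs that exceed the threshold by an arbitrarily small amount. The first term charges about $N$ for using the hub in the example above. We show that any such $D$ can be rounded to a feasible set whose size is proportional to this cost.

### 2.2 A dichotomy

The cost can be far larger than $\mathrm{OPT}$, because deleting one hub sometimes does fix many subgraphs. We show that this is the only obstruction. At an approximate local minimum of a log-determinant potential, either the cost is $O(\mathrm{OPT})$, or the next iterate places a constant fraction of its trace on an optimal solution. In the first case we round. In the second, the trace tells us which vertex to delete.

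### 2.3 Handling hubs

To prove the dichotomy, we modify the dual vector $x$ of the semidefinite program so that it vanishes on an optimal solution. Where the resolvent has a large diagonal entry, it suffices to subtract a column of the resolvent.

At the remaining vertices, we first discard some incident edges, at a cost controlled by the diagonal matrix. We then subtract a function built from shortest paths. The nonbacktracking recursion shows that this function vanishes before it reaches any other vertex where $x$ is large.

## 3 Preliminaries

**Notation.** Let $n=|V|$, and write $M[x]=x^\top Mx$. For vectors $d,d',d^*$, the corresponding diagonal matrices are $D,D',D^*$, and $d(A)=\sum_{v\in A}d_v$. Inequalities between vectors, maxima $\vee$ and minima $\wedge$ are entrywise. We put $w_+=w\vee0$ and $w_-=(-w)\vee0$.

**Matrices with nonpositive off-diagonal entries.** We use the following standard facts.

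**Fact 3.1.** *Let $M$ be symmetric with nonpositive off-diagonal entries.*

- *(a) $M[w_+]+M[w_-]\le M[w]$, and $M[w\vee w']+M[w\wedge w']\le M[w]+M[w']$.*
- *(b) $(Mw_+)_v\le(Mw)_v$ if $w_v>0$, and $(Mw_+)_v\le0$ otherwise.*
- *(c) $M\succeq0$ if and only if $Mx\ge0$ for some $x>0$. If $M\succ0$, then $M^{-1}$ is entrywise nonnegative.*
- *(d) If $w\ge0$ and $Mw=0$, then the support of $w$ is a union of components of the graph of $M$.*

**Precision.** Cauchy's root bound, applied to the characteristic polynomial, gives the following.

**Fact 3.2.** *Every nonzero eigenvalue of a rational matrix of bit size $b$ has modulus at least $2^{-\mathrm{poly}(b)}$.*

Apply this to $B-I$ for each induced subgraph. It follows that we may divide all weights by a suitable $1+2^{-\mathrm{poly}}$ without changing which sets are feasible. From now on, **all weights are less than $1$**, and no induced subgraph has spectral radius exactly $1$. Subcriticality can then be tested by checking whether $a=Ba+\mathbf 1$ has a nonnegative solution.

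**The Bethe Hessian.** Define
$$g_p(s,t)=\frac{2pst-p^2(s^2+t^2)}{1-p^2}=s^2-\frac{(s-pt)^2}{1-p^2}\le s^2 .\tag{1}$$
The *Bethe Hessian* of $G$ is the symmetric matrix $H$ with
$$H[x]=\sum_vx_v^2-\sum_{e=uv}g_{p_e}(x_u,x_v).$$
Its off-diagonal entries are negative on edges and zero elsewhere.

For a vector $x$ and an edge $e=uv$, the *message* into $v$ is
$$a_{e,v}=\frac{p_e(x_u-p_ex_v)}{1-p_e^2}.$$
Direct computation gives
$$(Hx)_v=x_v-\sum_{e\ni v}a_{e,v},\qquad x_v-a_{e,v}=\frac{x_v-p_ex_u}{1-p_e^2},\qquad a_{e,u}=p_e(x_v-a_{e,v}).\tag{2}$$
Thus the messages of a nonzero vector in $\ker H$ form a left eigenvector of $B$ with eigenvalue $1$. Conversely, given such an eigenvector $a$, put $x_v=\sum_{e\ni v} a_{e,v}$. Then the last identity in (2) holds at both ends of each edge. Solving these two equations shows that $a$ is the message vector of $x$, so $x\ne0$ and $Hx=0$.

**Shares.** A pair $(\sigma,\sigma')\in[0,1]^2$ is *admissible* for $p$ if $\sigma\sigma'\ge p^2(1-\sigma)(1-\sigma')$. In that case
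$$g_p(s,t)\le\sigma s^2+\sigma't^2\qquad\text{for all }s,t.\tag{3}$$
Indeed, the difference of the two sides is a quadratic form with nonnegative diagonal and determinant $(\sigma\sigma'-p^2(1-\sigma)(1-\sigma'))/(1-p^2)$.

A vector $x>0$ defines *shares* $\sigma_{e,v}=a_{e,v}/x_v$, which need not lie in $[0,1]$. By (2), the shares at $v$ sum to $1-(Hx)_v/x_v$. For $e=uv$, the shares $\sigma=\sigma_{e,u}$ and $\sigma'=\sigma_{e,v}$ satisfy
$$\sigma\sigma'=p_e^2(1-\sigma)(1-\sigma'),\qquad \sigma(1-\sigma)x_u^2=\sigma'(1-\sigma')x_v^2,\qquad \sigma>1\iff\sigma'<0.\tag{4}$$

**Lemma 3.3.**

- *(i) If $Q$ is feasible and $z$ vanishes on $Q$, then $H'[z]\ge0$ for the Bethe Hessian $H'$ of any spanning subgraph of $G$.*
- *(ii) Suppose each edge is assigned an admissible pair, one number for each endpoint, and the numbers at each vertex sum to at most $1$. Then $G$ is subcritical.*

*Proof.* (i) Scale the weights of a subcritical graph by $t\in[0,1)$. The resulting Bethe Hessian is nonsingular, and it equals $I$ at $t=0$. By continuity it is positive semidefinite at $t=1$. Apply this to the given subgraph with $Q$ removed, and note that $g_p(s,0)\le0$.

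(ii) Suppose the spectral radius is $\rho>1$, and let $p'=p/\rho$. A Perron eigenvector gives a nonzero $x\ge0$ in the kernel of the Bethe Hessian for $p'$. Let $v$ maximize $x_v$. Some edge $e=uv$ has a positive message into $v$, so $x_u>p_e'x_v$. Also $x_v>p_e'x_u$.

Since $\partial_pg_p(s,t)=2(s-pt)(t-ps)/(1-p^2)^2$ and $p'_e<p_e$, inequality (3) is strict for this edge at weight $p'_e$. Summing (3) over the edges gives $\sum_{e=uv}g_{p'_e}(x_u,x_v)<\sum_vx_v^2$. This contradicts the choice of $x$. ∎

**Path functions.** For $A\subseteq V$, the *path function* $\varphi$ of $A$ assigns to $v$ the largest product of weights along a path from $A$ to $v$. It equals $1$ on $A$, and $0$ at vertices that cannot be reached. It satisfies
$$H\varphi\le\mathbf 1_A.\tag{5}$$
To see this, note that $\varphi_u\ge p_e\varphi_v$ on every edge, so all messages are nonnegative. If $v\notin A$ is reachable, the last edge of a best path carries the message $\varphi_v$. Now apply (2).

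## 4 Deletion algorithm

Using Fact 3.2, fix $\kappa=2^{-\mathrm{poly}}$ smaller than the modulus of every nonzero eigenvalue of $H+\operatorname{diag}(P)$. Here $H$ ranges over the Bethe Hessians of induced subgraphs, and $P$ over integer vectors with entries in $[0,6n]$.

A *repair* is a vector $d\ge0$ with $H+D\succeq0$. Its *resolvent*, *prices* and *cost* are
$$R=(H+2D+\kappa I)^{-1},\qquad c_v=\frac{15+\max(1,R_{vv})}{16},\qquad T=\langle c,d\rangle .$$
Note that $c\ge\mathbf 1$. Let $\mathrm{sdp}(c)$ be the minimum of $\langle c,\cdot\rangle$ over all repairs. A *response* to $d$ is a repair $d'$ with
$$\langle c,d'\rangle\le\mathrm{sdp}(c)+\gamma,\qquad\text{where }\gamma=\Big(1+T+\sum_{u,v}|H_{uv}|\Big)^{-1}.$$
In particular $d'(V)\le T+1$. The pair $(d,d')$ is *stable* if $T<1$ or $\langle c,d'\rangle>\frac78T$.

---

**Algorithm 4.1.** If $G$ is subcritical, output $\varnothing$. Otherwise set $S=V$, give each vertex a budget $b_v=1$, and repeat the following round.

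**Phase 1: Repair.** Compute a stable pair $(d,d')$ for $G[S]$. Let $T$ be the cost of $d$.

**Phase 2: Rounding.** Round $d$ to a feasible set $Y$ for $G[S]$, and record the candidate $(V\setminus S)\cup Y$. If $T<1$, stop and output the smallest recorded candidate.

**Phase 3: Trimming.** Subtract $\lambda d'$ from the budgets on $S$, with $\lambda$ as large as possible subject to the budgets staying nonnegative. Remove from $S$ one vertex whose budget is zero.

---

### 4.1 Analysis of algorithm

The following lemmas are proved in Sections 6 and 7.

**Lemma 4.2.** *A stable pair can be computed in polynomial time.*

**Lemma 4.3.** *If $(d,d')$ is stable and $Q$ is feasible, then $T<112|Q|+56\,d'(Q)+8$.*

**Lemma 4.4.** *Given a repair of cost $T$, one can compute in polynomial time a feasible set of size at most $24\max(1,\lceil16T\rceil)$.*

*Proof of Theorem 1.2.* Every candidate is feasible. Whenever Phase 3 is reached, stability gives $d'\ne0$, so that phase is well defined. If $G[S]$ has no edges, we take $d=d'=0$ and the algorithm stops. There are therefore at most $n$ rounds. Each adds polynomially many bits to the common denominator of the budgets, so the running time is polynomial.

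Let $Q$ be optimal, with $k=|Q|\ge1$. The set $Q\cap S$ is always feasible for $G[S]$. In any round with $T\ge240k$, Lemma 4.3 gives
$$d'(Q\cap S)>\frac{T}{112}\ge\frac{T+1}{120}\ge\frac{d'(S)}{120}.$$
So at least a $1/120$ fraction of the budget subtracted in that round comes from $Q$.

Consider the first round with $T<240k$. The vertices of $Q$ have total budget $k$, so the earlier rounds subtracted at most $120k$ in all. Each removed vertex lost its entire budget, and hence $|V\setminus S|\le120k$. By Lemma 4.4, the candidate of this round has size at most
$$120k+24\cdot16\cdot240k<10^5k. \qquad ∎$$

*Proof of Corollary 1.3.* Let $\rho_k=\min_{|Q|\le k}\rho(G-Q)$. First run the 2-approximation for feedback vertex set [BBF99]. If it returns at most $2k$ vertices, we are done. Otherwise $\rho_k\ge1$.

Call $\tau\ge1$ *good* if Algorithm 4.1, with weights $1/\tau$, returns at most $10^5k$ vertices. Every $\tau\ge\rho_k$ is good. If $1$ is good, we are done. Otherwise bisection on $[1,2|E|]$ finds a bad $\tau_0$ and a good $\tau_1\le\tau_0+2^{-\mathrm{poly}}$.

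Since $\tau_0<\rho_k$, the output $X$ for $\tau_1$ satisfies $\rho(G-X)-\rho_k<2^{-\mathrm{poly}}$. This difference is an eigenvalue of an integer matrix of the form $B\otimes I-I\otimes B'$. For sufficiently fine bisection, Fact 3.2 shows that it is at most $0$. ∎

## 5 The effect of deleting hubs

Lemma 3.3(i) applies to vectors that vanish on a feasible set. In this section we allow them to be nonzero on part of that set. The loss we incur does not depend on degrees or weights.

**Theorem 5.1.** *Let $d^*$ be a repair, and let $x\ge0$ satisfy $(H+D^*)x=0$. Suppose that $x_v\ge1$ whenever $d^*_v>0$. Let $Q$ be feasible, and let $Q_0\subseteq Q$ be a set on which $x\le1$. Then every vector $z$ with $0\le z\le x$ that vanishes on $Q\setminus Q_0$ satisfies*
$$H[z]\ge-14\big(|Q_0|+d^*(Q_0)\big).$$

By Fact 3.1(d), on each component $x$ is either positive or identically zero. Components of the second kind do not contribute to $H[z]$, so we assume $x>0$.

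Throughout this section, messages and shares are those of $x$ in $G$. The shares at $v$ sum to $1+d^*_v$, and $(Hx)_v=0$ whenever $x_v<1$.

**Lemma 5.2.** *If $x_u\le1$, then all messages into $u$ are nonnegative.*

*Proof.* Let $\varphi$ be the path function of $\{u\}$, and let $w=(x_u\varphi-x)_+$. If $w_v>0$, then $v\ne u$ and $x_v<1$. At such a vertex $d_v^*=0$, and $(Hw)_v\le0$ by (5) and Fact 3.1(b).

Hence $(H+D^*)[w]\le0$, which forces $(H+D^*)w=0$. The support of $w$ lies in the component of $u$ and misses $u$, so $w=0$ by Fact 3.1(d). In particular $x_v\ge p_ex_u$ for every edge $e=uv$. ∎

### 5.1 Discarding edges

Obtain $G'$ from $G$ by discarding every edge $e=qv$ with $q\in Q_0$ and $\sigma_{e,v}\le3/4$. Let $H'$ be the Bethe Hessian of $G'$.

**Lemma 5.3.** *If $0\le z\le x$, then $H[z]\ge H'[z]-5(|Q_0|+d^*(Q_0))$.*

*Proof.* The shares at $q\in Q_0$ are nonnegative and sum to $1+d_q^*$. It therefore suffices to show that $g_{p_e}(z_q,z_v)\le5\sigma_{e,q}$ for each discarded edge.

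If $\sigma_{e,v}<0$, then $\sigma_{e,q}>1$ by (4), while $g_{p_e}(z_q,z_v)\le1$ by (1). Otherwise the two shares form an admissible pair. Then (3) and (4) give
$$g_{p_e}(z_q,z_v)\le\sigma_{e,q}x_q^2+\sigma_{e,v}x_v^2\le\sigma_{e,q}x_q^2+4\sigma_{e,v}(1-\sigma_{e,v})x_v^2\le5\sigma_{e,q}.\qquad∎$$

Put $W=Q_0\cup\{v:x_v<1\}$. By Lemma 5.2, discarding edges removes only nonnegative messages at vertices of $W$. Hence
$$(H'x)_v\ge-d_v^*x_v\qquad\text{for }v\in W.\tag{6}$$
Zeroing $x$ outside $W$ can only increase the left side. By Fact 3.1(c), the principal submatrix of $H'+D^*$ on $W$ is therefore positive semidefinite.

### 5.2 A cutoff function

Let $\varphi$ now be the path function of $Q_0$ in $G'$.

**Lemma 5.4.** *We have $\varphi_u\le1/2$ for every $u\notin W$.*

*Proof.* Assume $u$ is reachable, and take a best path from $Q_0$ to $u$. It meets $Q_0$ only at its start. Truncate it at its first vertex outside $W$. Call the resulting vertices $v_0,\dots,v_j$ and the edges $e_1,\dots,e_j$. Define $\beta_i=x_{v_i}-a_{e_i,v_i}$.

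Since $x_{v_{j-1}}\le1\le x_{v_j}$, the second identity in (2) gives $\beta_j\ge x_{v_j}/2\ge1/2$. Since $e_1$ was not discarded, $\beta_1<x_{v_1}/4$. Thus $j\ge2$, so $x_{v_1}<1$ and $\beta_1<1/4$.

For $1\le i<j$, we have $(Hx)_{v_i}=0$, and all messages into $v_i$ are nonnegative. Therefore
$$\beta_i=\sum_{f\ni v_i,\ f\ne e_i}a_{f,v_i}\ge a_{e_{i+1},v_i}=p_{e_{i+1}}\beta_{i+1}.$$
It follows that $\varphi_u\le p_{e_2}\cdots p_{e_j}\le\beta_1/\beta_j\le1/2$. ∎

*Proof of Theorem 5.1.* Let $h=(2\varphi-x)_+$. By Lemma 5.4, $h$ is supported on $W$. On $Q_0$ we have $h=2-x\ge z$. By (5), (6) and Fact 3.1(b),
$$(H'h)_v\le0\quad(v\notin Q_0),\qquad (H'h)_q\le2+d_q^*\quad(q\in Q_0).\tag{7}$$
We bound the three terms in the identity
$$H'[z]=H'[z-h]+2\langle h,H'x\rangle-\langle2(x-z)+h,\;H'h\rangle .$$

For the first term, $(z-h)_+$ vanishes on $Q$, so its quadratic form is nonnegative by Lemma 3.3(i). The vector $(z-h)_-$ is at most $2$ and is supported on $W$. On $W$, the matrix $H'+D^*$ is positive semidefinite, and $d^*$ vanishes outside $Q_0$. Fact 3.1(a) now gives $H'[z-h]\ge-4d^*(Q_0)$.

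By (6), the second term is at least
$$-2\sum_{q\in Q_0}d_q^*x_q(2-x_q)\ge-2d^*(Q_0).$$

The vector $2(x-z)+h$ is nonnegative, and is at most $3$ on $Q_0$. By (7), the third term, including its sign, is at least $-6|Q_0|-3d^*(Q_0)$.

Altogether $H'[z]\ge-6|Q_0|-9d^*(Q_0)$. Lemma 5.3 completes the proof. ∎

## 6 Stable repairs

### 6.1 Proof of Lemma 4.2: finding a stable pair

Start from $d_v=\deg(v)$, which is a repair by (1). Compute a response $d'$. If the pair is not stable, replace $d$ by $d'$ and repeat.

To bound the number of iterations, consider the concave potential
$$\Phi(d)=\frac1{32}\log\det(H+2D+\kappa I)+\frac{15}{16}\,d(V).$$
Its partial derivative in $d_v$ is $(15+R_{vv})/16$, which lies between $\frac{15}{16}c_v$ and $c_v$. If $(d,d')$ is not stable, concavity gives
$$\Phi(d')-\Phi(d)\le\langle c,d'\rangle-\frac{15}{16}T\le-\frac T{16}\le-\frac1{16}.$$
The initial potential is polynomially bounded, and every repair satisfies $\Phi(d)\ge\frac n{32}\log\kappa+\frac{15}{16}d(V)$. So both the number of iterations and $d(V)$ are polynomially bounded.

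It remains to control bit sizes. Since $R^{-1}\succeq D+\kappa I$, we have $T\le d(V)+n$ and $c_v\le1+1/\kappa$. Each response solves a semidefinite program to accuracy $2^{-\mathrm{poly}}$. This program has an explicit interior point and a polynomially bounded optimal solution, so the ellipsoid method applies [GLS88].

Increasing the coordinates of a repair preserves feasibility. We may therefore solve to accuracy $\gamma/2$ and round up to a fixed dyadic grid of polynomial precision. This keeps all bit sizes polynomial. ∎

### 6.2 Proof of Lemma 4.3: the dichotomy

Fix a repair $d$ with prices $c$ and cost $T$, and a response $d'$. Let $d^*$ attain $\mathrm{sdp}(c)$.

**Lemma 6.1.** *There is a vector $x\ge0$ with $(H+D^*)x=0$ and $H[x]=-\mathrm{sdp}(c)$, such that $x_v^2\le c_v$ for all $v$, with equality when $d^*_v>0$. Moreover $d^*\le d'+\mathbf 1$.*

*Proof.* The program is strictly feasible. By duality there is a matrix $X\succeq0$ with $X_{vv}\le c_v$ and $\langle H,X\rangle=-\mathrm{sdp}(c)$. Put $x_v=\sqrt{X_{vv}}$. The off-diagonal entries of $H$ are nonpositive and $X_{uv}\le x_ux_v$, so
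$$0\le H[x]+D^*[x]\le\langle H,X\rangle+\langle c,d^*\rangle=0 .$$
Equality throughout gives the claims about $x$.

Next, $(H+D')[x]\le\gamma$ and $0\preceq H+D'\preceq\gamma^{-1}I$. Hence
$$\|(D'-D^*)x\|=\|(H+D')x\|\le1.$$
Since $x_v\ge1$ whenever $d_v^*>0$, the last claim follows. ∎

**Lemma 6.2.** *For every feasible $Q$, we have $\mathrm{sdp}(c)\le\frac34T+7(|Q|+d^*(Q))$.*

*Proof.* Split $Q$ into $Q_0=\{q\in Q:R_{qq}\le1\}$ and $Q_1=Q\setminus Q_0$. The choice of prices gives $x_q\le1$ on $Q_0$, and $x_q^2\le R_{qq}$ on $Q_1$.

For $q\in Q_1$, let $h^q=x_qRe_q/R_{qq}$, where $e_q$ is a standard basis vector. This vector is nonnegative, equals $x_q$ at $q$, and satisfies $R^{-1}[h^q]=x_q^2/R_{qq}\le1$. Let $h$ be the entrywise maximum of these vectors, or $0$ if $Q_1$ is empty. By Fact 3.1(a),
$$(H+2D)[h]\le R^{-1}[h]\le|Q_1|.\tag{8}$$

Put $z=(x-h)_+$. Then $0\le z\le x$, and $z$ vanishes on $Q_1$. Theorem 5.1 gives $H[z]\ge-L$, where $L=14(|Q_0|+d^*(Q_0))$. Also $x\le z+h$, so $D[z]\ge\frac12D[x]-D[h]$.

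Write $M=H+D\succeq0$. Using Fact 3.1(a) again,
$$2M[x]+2M[h]\ge M[x-h]\ge M[z]\ge-L+\tfrac12D[x]-D[h].$$
By (8), $2M[h]+D[h]\le2|Q_1|$. Hence $M[x]\ge\frac14D[x]-\frac L2-|Q_1|$. Since $D[x]\le T$, we conclude that
$$\mathrm{sdp}(c)=D[x]-M[x]\le\tfrac34T+\tfrac L2+|Q_1|.\qquad∎$$

*Proof of Lemma 4.3.* The claim is immediate if $T<1$. Otherwise stability and Lemmas 6.1 and 6.2 give
$$\tfrac78T<\mathrm{sdp}(c)+1\le\tfrac34T+14|Q|+7d'(Q)+1 .$$
Rearranging proves the claim. ∎

## 7 Rounding algorithm

Let $d$ be a repair of cost $T$, and put $m=\max(1,\lceil16T\rceil)$. If $m\ge n$, we output all vertices, so assume $m<n$. Since $16c_v\ge1+R_{vv}$, we have
$$d(V)\le m,\qquad\operatorname{Tr}(DR)\le m.$$
Lemma 4.4 follows by applying the next two lemmas in turn.

**Lemma 7.1.** *One can compute in polynomial time an integer repair $P$ with $P(V)=6m$.*

*Proof.* Start from $A=H+2D+\kappa I$. In each of $6m$ steps, we subtract $D/(3m)$ and add $e_ve_v^\top$ for a suitable vertex $v$. We maintain the invariants $A\succ0$ and $\operatorname{Tr}(DA^{-1})\le m$.

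The invariants imply $D\preceq mA$. Hence $A'=A-D/(3m)\succeq\frac23A$. Writing $K=A'^{-1}$, we have $\operatorname{Tr}(DK)\le\frac32m$. Convexity of $t\mapsto\operatorname{Tr}\big(D(A'+tD)^{-1}\big)$ gives
$$\operatorname{Tr}(DK)\le\operatorname{Tr}(DA^{-1})+\frac{\operatorname{Tr}(DKDK)}{3m}.$$

By the Sherman–Morrison formula, adding $e_ve_v^\top$ to $A'$ lowers the left side by $(KDK)_{vv}/(1+K_{vv})$. Average this quantity with weights $d_v(1+K_{vv})$, whose sum is at most $3m$. Some $v$ lowers the left side by at least $\operatorname{Tr}(DKDK)/(3m)$, which restores the invariant. If $d=0$, any $v$ works.

At the end, $H+\operatorname{diag}(P)+\kappa I\succ0$, where $P_v$ counts the times $v$ was chosen. The choice of $\kappa$ implies $H+\operatorname{diag}(P)\succeq0$. ∎

The example in Section 2 shows that deleting the support of $P$ need not suffice. The shares tell us which further vertices to delete.

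**Lemma 7.2.** *Given an integer repair $P$ with $P(V)=N$, one can compute in polynomial time a feasible set of size at most $4N$.*

*Proof.* By Fact 3.1(c) and linear programming, we can find $x>0$ with $(H+\operatorname{diag}(P))x\ge0$. Its shares satisfy
$$\sum_{e\ni v}\sigma_{e,v}\le1+P_v.\tag{9}$$

Call an edge *ordinary* if both its shares lie in $[0,1]$. By (4), the shares of an ordinary edge are admissible. Any other edge $e=uv$ has shares $\sigma_{e,u}=1+\eta$ and $\sigma_{e,v}=-\eta'$ with $\eta,\eta'>0$. We regard it as an *arc* from $u$ to $v$.

By (4), $\frac{\eta'}{1+\eta'}=p_e^2\frac{\eta}{1+\eta}$. Thus $\eta'\le\eta$, and the two shares of an arc sum to at least $1$. Moreover $x_u<p_ex_v$, so the arcs form no directed cycle.

**Counting.** Let $j_v$ be the number of arcs leaving $v$, and let $s_v$ be the total share of ordinary edges at $v$. Put $U=\{v:j_v\ge1\}$ and $J=\sum_{v\in U}(j_v-1)$. Sum (9) over $U$. Every arc contributes at least $1$, whether or not its head is in $U$. Therefore
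$$J+s(U)\le N.\tag{10}$$

Let $Z$ be the set of heads of arcs that lie outside $U$. A vertex of $U$ with no incoming arc has shares summing to more than $1$, so it lies in the support of $P$. Thus at least $|Z|+|U|-N$ vertices have an incoming arc. There are $|U|+J$ arcs, so $|Z|\le N+J$.

**Deleting.** Delete the support of $P$, the set $Z$, and all vertices with $j_v\ge2$. This removes at most $2N+2J$ vertices. The surviving arcs form a forest on the surviving vertices of $U$, with each arc pointing from a child to its parent.

Give each vertex $v$ of this forest the weight $s_v$. While some tree has weight greater than $1$, delete a deepest vertex whose subtree has weight greater than $1$. The subtrees used in these steps are disjoint, so at most $s(U)$ further vertices are deleted. By (10), we have deleted at most $4N$ vertices in total.

**Certifying feasibility.** We apply Lemma 3.3(ii) to the remaining graph. Ordinary edges keep their shares. For a forest vertex $v$, let $t_v\le1$ be the weight of its subtree. Give the arc from $v$ to its parent the number $1-t_v$ at $v$, and $t_v$ at the parent. This pair is admissible for every edge weight.

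At a forest vertex $v$, the ordinary edges and the arcs from its children contribute at most $t_v$. The total at $v$ is therefore at most $1$. Every other surviving vertex has $P_v=0$ and meets only ordinary edges, so its total is at most $1$ by (9). Hence the remaining graph is subcritical. ∎

## References

[Bas92] H. Bass. The Ihara–Selberg zeta function of a tree lattice. *International Journal of Mathematics*, 1992.

[BBF99] V. Bafna, P. Berman, and T. Fujito. A 2-approximation algorithm for the undirected feedback vertex set problem. *SIAM Journal on Discrete Mathematics*, 1999.

[BDSZ16] A. Braunstein, L. Dall'Asta, G. Semerjian, and L. Zdeborová. Network dismantling. *PNAS*, 2016.

[BE85] R. Bar-Yehuda and S. Even. A local-ratio theorem for approximating the weighted vertex cover problem. *Annals of Discrete Mathematics*, 1985.

[BSS12] J. Batson, D. Spielman, and N. Srivastava. Twice-Ramanujan sparsifiers. *SIAM Journal on Computing*, 2012.

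[CCFKW23] K. Chandrasekaran, C. Chekuri, S. Fiorini, S. Kulkarni, and S. Weltge. Polyhedral aspects of feedback vertex set and pseudoforest deletion set. arXiv:2303.12850.

[CCK25] K. Chandrasekaran, C. Chekuri, and S. Kulkarni. On deleting vertices to reduce density in graphs and supermodular functions. arXiv:2503.08828.

[FHB03] M. Fazel, H. Hindi, and S. Boyd. Log-det heuristic for matrix rank minimization with applications to Hankel and Euclidean distance matrices. *American Control Conference*, 2003.

[FM17] Z. Fan and A. Montanari. How well do local algorithms solve semidefinite programs? *STOC*, 2017.

[GLS88] M. Grötschel, L. Lovász, and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.

[HP14] K. Hamilton and L. Pryadko. Tight lower bound for percolation threshold on an infinite graph. *Physical Review Letters*, 2014.

[KNZ14] B. Karrer, M. Newman, and L. Zdeborová. Percolation on sparse networks. *Physical Review Letters*, 2014.

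[LFFW20] M. Lin, Q. Feng, B. Fu, and J. Wang. An approximation algorithm for the $l$-pseudoforest deletion problem. *Theoretical Computer Science*, 2020.

[LY93] C. Lund and M. Yannakakis. The approximation of maximum subgraph problems. *ICALP*, 1993.

[MM15] F. Morone and H. Makse. Influence maximization in complex networks through optimal percolation. *Nature*, 2015.

[MRW24] S. Mohanty, P. Raghavendra, and D. X. Wu. Robust recovery for stochastic block models, simplified and generalized. *STOC*, 2024.

[SAPV15] S. Saha, A. Adiga, B. A. Prakash, and A. Vullikanti. Approximation algorithms for reducing the spectral radius to control epidemic spread. arXiv:1501.06614.

[TCTE20] L. Torres, K. Chan, H. Tong, and T. Eliassi-Rad. Node immunization with non-backtracking eigenvalues. arXiv:2002.12309.

[WF09] Y. Watanabe and K. Fukumizu. Graph zeta function in the Bethe free energy and loopy belief propagation. *NIPS*, 2009.
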